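\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}

\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\av}[1]{\langle #1 \rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{exm}[lem]{Example}

\title{Complete marginal log-linear parameterizations\\ need not be smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans conjectured that a marginal log-linear parameterization is smooth
whenever it contains each effect exactly once. We show that this fails on
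every contingency table with at least three variables. First we classify the
104 complete parameterizations of three binary variables: 102 are smooth, and
the other two do not even identify the distribution. Second we characterize
the families of margins within which completeness does guarantee smoothness
on all tables, and correct an earlier statement about three margins. Finally
we construct a conditional independence model that has no repeated effects
but is not a curved exponential family.
\end{abstract}

\section{Introduction}

Marginal log-linear (MLL) parameters, due to \citet{br:02}, describe a
discrete distribution by computing each log-linear effect within a chosen
marginal table. Conditional independences correspond to zeros of such
parameters \citep{rudas:10}. When the parameters that vanish belong to a
smooth coordinate system on the simplex, the model is a curved exponential
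family and the usual asymptotic theory applies; see \citet{rb:23} for a
survey.

A smooth MLL parameterization has to be \emph{complete}, meaning that every
effect is used once. \citet{evans:15} proved smoothness for several classes
of complete parameterizations, and conjectured that completeness is always
sufficient. For three binary variables his methods cover 63 of the 104 cases.
He also pointed out that the conjecture would give the regularity of
conditional independence models in which no effect is constrained twice.

We disprove both the conjecture and this consequence of it. The conjecture
holds on a given table if and only if there are at most two variables, and
for many binary variables only a doubly exponentially small fraction of
complete parameterizations are smooth. There are also two sharp positive
results. On three binary variables all but two of the 104 cases are smooth.
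For a prescribed family of margins, every complete allocation of effects is
smooth on every table precisely when any two incomparable margins are both
singletons.

Section \ref{sec:mllps} fixes notation and gives a criterion for smoothness.
Section \ref{sec:three} contains the classification for three binary
variables, and Section \ref{sec:larger} carries the counterexamples to larger
tables. Families of margins are treated in Section \ref{sec:margins}, and
conditional independence in Section \ref{sec:ci}. Section \ref{sec:discuss}
describes what remains open.

\section{Marginal Log-Linear Parameters} \label{sec:mllps}

Let $X_v$, $v\in V$, take values in finite sets $\cX_v$ with at least two
elements. Distributions $p$ are strictly positive, $p_M$ is the margin over
$M\subseteq V$, and $\av{f}$ is the \emph{uniform} average of a function $f$
over the table. We write $12$ for $\{1,2\}$, and so on. Let
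$f=\sum_{L\subseteq V}\Pi_L f$ be the usual analysis of variance
decomposition: $\Pi_Lf$ depends only on $x_L$ and sums to zero over each
$x_v$, $v\in L$. The MLL parameter with \emph{effect} $L$ and \emph{margin}
$M\supseteq L$ is
\[
\lambda_L^M=\Pi_L\log p_M .
\]
Binary variables are coded as $\pm1$. In that case
$f=\sum_L f[L]\chi_L$ with $\chi_L=\prod_{v\in L}x_v$, and
$\Pi_Lf=f[L]\chi_L$.

\begin{dfn}
A \emph{complete collection} $\cP$ assigns a margin $M(L)\supseteq L$ to
each non-empty $L\subseteq V$. It is \emph{smooth} if
$p\mapsto(\lambda_L^{M(L)})_{L\neq\emptyset}$ is a diffeomorphism onto an
open set; equivalently, if this map is injective and its Jacobian is
everywhere non-singular.
\end{dfn}

Taking the ordinary log-linear parameters as coordinates, the Jacobian is
the operator
\begin{equation}
J(p)h=\sum_{L\neq\emptyset}\Pi_L\,E_p[h\mid X_{M(L)}] \label{eqn:jac}
\end{equation}
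on functions $h$ modulo constants \citep[cf.][Theorem 3.1]{evans:15}. It is
the identity at the uniform distribution. Hence if $\det J(p)<0$ for some
$p$, then $J$ is singular somewhere. The parameters then also fail to be
injective, since a continuous injection $\mathbb{R}^k\to\mathbb{R}^k$ cannot
preserve orientation at one point and reverse it at another.

\subsection{Existing Results}

\citet{br:02} proved that completeness is necessary for smoothness, and that
it is sufficient for \emph{hierarchical} collections, in which the margins
are ordered and each effect goes to the first margin containing it.
\citet{forcina:12} added the complete collections with two margins, and gave
a numerical test for others; see also \citet{colombi:14}.
\citet{evans:15} treated nested margins (Corollary 3.6) and some cyclic
collections (Section 5), and stated the conjecture above (Conjecture 6.1).
His Lemma 4.5 and Corollary 4.6 assert in addition that every complete
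collection with at most three margins is smooth; we show in Section
\ref{sec:margins} that this is incorrect. Numbering follows the arXiv version
of that paper. The singular conditional independence models of
\citet{drton:09} constrain the same effect in two margins. We know of no
earlier example of a complete collection that is not smooth.

\subsection{Variations}

The following device lets us check injectivity and non-singularity together.

\begin{dfn}
A \emph{variation} is a family of functions $(F_M:M\subseteq V)$ of one of
two kinds. Either $F_M=\log q_M-\log p_M$ for distributions $p,q$, in which
case we put $\delta=q-p$; or $F_M=\delta_M/p_M$ for a distribution $p$ and a
signed measure $\delta$ of total mass zero. We write $h=F_V$, and call the
variation \emph{null} for $\cP$ if $\Pi_LF_{M(L)}=0$ for all
$L\neq\emptyset$.
\end{dfn}

In the second kind $F_M=E_p[h\mid X_M]$. So $\cP$ is smooth if and only if
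every null variation is zero. Both kinds have the following properties.
\begin{itemize}
\item[(V1)] $F_\emptyset=0$, and for $M\subseteq N$ each $F_M(x_M)$ is an
  average, with strictly positive weights, of the values $F_N(x_M,\cdot)$.
  In particular, if $F_M$ is constant then it is zero.
\item[(V2)] $F_M$ has the same sign as $\delta_M$, and
  $F_M\leq\delta_M/p_M$.
\item[(V3)] The negative of a variation is a variation. If $F_v=0$, then for
  fixed $x_v$ the functions $F_{M\cup v}(\cdot,x_v)$ form a variation on
  $V\setminus v$.
\end{itemize}
For the first kind, (V1) follows from $F_M=\log E_p[e^{F_N}\mid X_M]$ and
(V2) from $\log(1+t)\leq t$. The second part of (V3) is obtained by
conditioning on $X_v$.

\section{Three Binary Variables} \label{sec:three}

There are $4^3\cdot2^3=512$ complete collections on $V=123$, or 104 up to
relabelling the variables. Consider the following two.
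\[
\cN_1:\ \begin{array}{r|l}
M&L\\ \hline 1&1\\ 12&12\\ 13&13\\ 23&2\\ 123&3,\,23,\,123
\end{array}
\qquad\qquad
\cN_2:\ \begin{array}{r|l}
M&L\\ \hline 1&1\\ 12&12\\ 13&13\\ 23&2,\,23\\ 123&3,\,123
\end{array}
\]

\begin{thm} \label{thm:three}
A complete collection on three binary variables is smooth if and only if it
is not a relabelling of $\cN_1$ or $\cN_2$. Each of these two has a singular
Jacobian at some distribution, and neither is injective.
\end{thm}

Throughout this section we abbreviate $h[L]$ to $h_L$.

\subsection{The Two Exceptions} \label{sec:except}

Let $p(x)\propto\epsilon^{r(x)}$, where
\[
\begin{array}{c|cccccccc}
x&{+}{-}{+}&{-}{+}{-}&{+}{+}{-}&{-}{+}{+}&{+}{+}{+}&{-}{-}{+}&{-}{-}{-}&{+}{-}{-}\\ \hline
r(x)&0&0&1&1&2&2&3&4
\end{array}
\]
As $\epsilon\to0$, the function $F_M=E_p[h\mid X_M]$ converges at $x_M$ to
the value of $h$ at the cell that extends $x_M$ and has the smallest $r$.
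For $h_{123}=0$ this gives the limits
\begin{align}
F_1[1]&\to\tfrac12\{h({+}{-}{+})-h({-}{+}{-})\}=h_1-h_2+h_3,\notag\\
F_{23}[2]&\to\tfrac14\{h({-}{+}{+})+h({-}{+}{-})-h({+}{-}{+})-h({-}{-}{-})\}\notag\\
&\qquad=h_2-\tfrac12(h_1+h_{12}+h_{13}),\notag\\
F_{12}[12]&\to\tfrac14\{h({+}{+}{-})-h({+}{-}{+})-h({-}{+}{-})+h({-}{-}{+})\}\notag\\
&\qquad=h_{12}-h_{13},\label{eqn:limits}\\
F_{13}[13]&\to\tfrac14\{h({+}{-}{+})-h({+}{+}{-})-h({-}{+}{+})+h({-}{+}{-})\}\notag\\
&\qquad=h_{13}-\tfrac12(h_2+h_{12}+h_{23}),\notag\\
F_{23}[23]&\to\tfrac14\{h({-}{+}{+})-h({-}{+}{-})-h({+}{-}{+})+h({-}{-}{-})\}\notag\\
&\qquad=h_{23}-\tfrac12(h_1-h_{12}+h_{13}).\notag
\end{align}
An effect assigned to $V$ contributes a row of the identity matrix to $J$.
So for $\cN_2$, $\det J$ is the determinant of these five forms in
$(h_1,h_2,h_{12},h_{13},h_{23})$, with $h_3=0$. Using the first and third to
eliminate $h_1$ and $h_{12}$ leaves the matrix
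\[
\frac12\begin{pmatrix}1&-2&0\\-1&1&-1\\-1&0&2\end{pmatrix}
\]
in $(h_2,h_{13},h_{23})$, whose determinant is $-1/2$. For $\cN_1$ we delete
the last row and column, and obtain $-1/4$. In both cases $\det J(p)<0$ for
small $\epsilon$, which proves the second sentence of Theorem
\ref{thm:three}.

\subsection{The Remaining Collections}

Fix a complete collection with a non-zero null variation. We must show that
it is a relabelling of $\cN_1$ or $\cN_2$. Since $M(123)=V$ we have
$h_{123}=0$. For $\{i,j,k\}=V$ put $D_k=h_k+h_{ik}x_i+h_{jk}x_j$ and
\[
\nu_k=\av{|D_k|}=\max\left\{|h_k|,\ |h_{ik}|,\ |h_{jk}|,\
\tfrac12(|h_k|+|h_{ik}|+|h_{jk}|)\right\}.
\]
Write $s\prec t$ if $s<t$ or $s=t=0$.

\begin{lem} \label{lem:test}
If $\phi$ is a function of $(x_i,x_j)$ and $\av{\phi F_{ij}}\leq0$, then
$\av{\phi h}\prec\av{|\phi D_k|}$. For $s=\pm1$, the right-hand side equals
\[
\begin{array}{ll}
\nu_k&\text{if }|\phi|=1,\\
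\max\{|h_k+sh_{jk}|,\,|h_{ik}|\}&\text{if }\phi=\pm x_i(1+sx_j),\\
\max\{|h_k|,\,|h_{ik}+sh_{jk}|\}&\text{if }\phi=\pm(x_i+sx_j).
\end{array}
\]
\end{lem}

\begin{proof}
By (V1), $F_{ij}=h-x_kD_k+mD_k$ for a function $m(x_i,x_j)$ with $|m|<1$.
Hence $\av{\phi h}=\av{\phi F_{ij}}-\av{\phi mD_k}$. The formulas follow from
$\frac12(|a+b|+|a-b|)=\max\{|a|,|b|\}$.
\end{proof}

One of $h_{ij}$ and $F_{ij}[ij]$ vanishes, so there is a sign $\tau$ with
$\tau h_{ij}=|h_{ij}|$ and $\tau F_{ij}[ij]\leq0$. Taking
$\phi=\tau x_ix_j$ gives
\begin{equation}
|h_{ij}|\prec\nu_k. \label{eqn:pair}
\end{equation}
If $h_i=0$ or $F_{ij}[i]=0$, choose a sign $\sigma$ for the effect $i$ in the
same way. Then $\phi=\sigma x_i$ and $\phi=\sigma x_i+\tau x_ix_j$ give
\begin{equation}
|h_i|\prec\nu_k,\qquad
|h_i|+|h_{ij}|\prec\max\{|h_k|+|h_{jk}|,\,|h_{ik}|\}. \label{eqn:single}
\end{equation}

One configuration needs a finer estimate, which is proved in the appendix.

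\begin{lem} \label{lem:slices}
Let $G$ and $G'$ be variations on the binary variables $2,3$, given on the
full $2\times2$ table by $G=c+ux_2+vx_3+wx_2x_3$ and $G'=G-2\alpha$, where
\[
\alpha>0,\qquad |u|,|v|<|w|\leq\max\{\alpha,\tfrac12(\alpha+|u|+|v|)\}.
\]
Put $a=G_2(+)-G_2(-)$ and $b=G_3(+)-G_3(-)$, define $a',b'$ likewise from
$G'$, and suppose that $aa'<0$ and $bb'<0$. Then
\begin{itemize}
\item[(i)] on one of the two diagonals of the table, all values of $G$ and
  $G'$ have the same non-zero sign;
\item[(ii)] $a+a'$ and $b+b'$ are not both zero.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $\nu=\max_k\nu_k>0$. By (\ref{eqn:pair}), every $|h_{ij}|<\nu$. If
(\ref{eqn:single}) holds for some $i$, then $|h_i|<\nu$ and
$|h_i|+|h_{ij}|+|h_{ik}|<2\nu$, so $\nu_i<\nu$. Relabel so that $\nu_1=\nu$.
Then $h_1$, $F_{12}[1]$ and $F_{13}[1]$ are all non-zero. Therefore $M(1)=1$
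and $F_1=0$. Reversing the coding of $x_1$ if necessary, take $h_1>0$. We
have
\begin{equation}
\nu=\max\{h_1,\tfrac12(h_1+|h_{12}|+|h_{13}|)\},\qquad
\nu=h_1\ \text{ if }h_{12}h_{13}=0. \label{eqn:nu}
\end{equation}
Note that $h$ is not a function of $x_1$ alone, since it would then equal
$F_1$.

Put $a^\pm=F_{12}(\pm,+)-F_{12}(\pm,-)$, and define $b^\pm$ likewise from
$F_{13}$. Because $F_1=0$, the value $F_{12}(\pm,x_2)$ has the sign of
$a^\pm x_2$. Because $F_{12}\neq0$, the numbers $a^\pm$ are not both zero.

If $a^+a^-\geq0$, there is a sign $s$ with
$F_{12}(+,s)\leq0\leq F_{12}(-,-s)$. Lemma \ref{lem:test} with
$\phi=x_1+sx_2$ gives
\begin{equation}
h_1\leq|h_2|+\max\{|h_3|,\,|h_{13}|+|h_{23}|\}. \label{eqn:same}
\end{equation}
If $a^+a^-<0$, then $F_{12}[12]\neq0$, so $M(12)=V$. There is also a sign $s$
with $F_{12}(+,s)<0<F_{12}(-,s)$, and we may take $\phi=x_1(1+sx_2)$. Thus
\begin{equation}
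h_{12}=0,\qquad h_1\leq\max\{|h_3|+|h_{23}|,\,|h_{13}|\}. \label{eqn:opp}
\end{equation}

Call the variable $j\in\{2,3\}$ \emph{local} if $M(j)\in\{j,1j\}$. If 2 is
local then $a^+a^-<0$. Indeed, $M(2)=12$ gives $a^++a^-=0$, while $M(2)=2$
gives $F_2=0$, so that $F_{12}(+,+)$ and $F_{12}(-,+)$ have opposite signs.
Furthermore,
\begin{equation}
|h_2|+|h_{12}|\prec\max\{|h_3|+|h_{13}|,\,|h_{23}|\}
\quad\text{if }M(2)\neq23. \label{eqn:two}
\end{equation}
This is (\ref{eqn:single}) unless $M(2)=2$ and $h_2\neq0$. In that case use
$\phi=\sgn(h_2)x_2(1+sx_1)$, with $s$ chosen so that $h_2a^s<0$. Primed
equation numbers will refer to the same statements with 2 and 3 interchanged.

\medskip\noindent\emph{Case 1: $M(2)\neq23$ and $M(3)\neq23$.}
If $h_{23}=0$, then (\ref{eqn:two}) and (\ref{eqn:two}$'$) force $h$ to
depend only on $x_1$. So $h_{23}\neq0$, whence $F_{23}[23]=0$, and the same
inequalities give
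\[
|h_2|+|h_{12}|<|h_{23}|,\qquad |h_3|+|h_{13}|<|h_{23}|.
\]
Suppose that 2 is local and $M(3)=V$. Then (\ref{eqn:nu}) and
(\ref{eqn:opp}) give $\nu=h_1\leq|h_{23}|$, which is impossible. If
$M(2)=M(3)=V$ and $h_{13}=0$, we get the same contradiction from either
(\ref{eqn:same}) or (\ref{eqn:opp}). By symmetry, two possibilities remain.
In each we apply Lemma \ref{lem:slices} with $\alpha=h_1$ and $w=h_{23}$,
using (V3); its hypothesis on $\alpha$ holds because $\nu>|h_{23}|$.

The first is that $M(2)=M(3)=V$ and $h_{12}h_{13}\neq0$. Then $a^+=a^-\neq0$
and $b^+=b^-\neq0$. Take $G=h(+,x_2,x_3)$ and $G'=h(-,-x_2,-x_3)$, so that
$u=h_{12}$ and $v=h_{13}$. We have $a+a'=b+b'=0$, contrary to (ii).

The second is that 2 and 3 are both local. Then $h_{12}=h_{13}=0$, and we take
$G=h(+,\cdot,\cdot)$ and $G'=h(-,\cdot,\cdot)$. Part (ii) rules out
$(M(2),M(3))=(12,13)$, so $F_2=0$ or $F_3=0$. By (i) and (V1), $F_{23}$ has a
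constant non-zero sign on one diagonal. As one of its margins vanishes, it
has the opposite sign on the other diagonal. This contradicts
$F_{23}[23]=0$.

\medskip\noindent\emph{Case 2: $M(2)=M(3)=23$.}
If $M(23)=23$ then $F_{23}=0$. The variation is then also null when $M(2)$
and $M(3)$ are changed to $2$ and $3$, which Case 1 excludes. So $h_{23}=0$,
and by symmetry we may assume $h_2\geq h_3\geq0$. Now (\ref{eqn:pair}) reads
\[
|h_{12}|\prec\max\{h_3,|h_{13}|\},\qquad |h_{13}|\prec\max\{h_2,|h_{12}|\}.
\]
Since $h$ does not depend on $x_1$ alone, it follows that
$|h_{12}|,|h_{13}|<h_2$. Either of (\ref{eqn:same}$'$) and
(\ref{eqn:opp}$'$) then gives $h_1\leq h_2+h_3$. On the other hand, Lemma
\ref{lem:test} with $\phi=x_2\pm x_3$ gives
\begin{equation}
h_2\pm h_3\prec\max\{|h_1|,\,|h_{12}\pm h_{13}|\}. \label{eqn:pm}
\end{equation}
Hence $h_2+h_3<|h_{12}+h_{13}|$. So $h_{12}$ and $h_{13}$ have the same sign,
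and both exceed $h_3$ in absolute value. Recode $x_1$ to make them positive,
giving up the convention $h_1>0$. Then $h_3<h_{12}<h_{13}<h_2$, and the lower
signs in (\ref{eqn:pm}) yield $|h_1|>h_2-h_3$.

On the slice $x_1=-1$, the function $h$ equals a constant plus
\[
(h_2-h_{12})x_2-(h_{13}-h_3)x_3,\qquad\text{where }0<h_2-h_{12}<h_{13}-h_3.
\]
Thus $b^-<0$ by (V1), and $b^+=b^-$ because $h_{13}\neq0$. Consequently
$F_{13}(x_1,+)<0<F_{13}(x_1,-)$ for both values of $x_1$. Lemma
\ref{lem:test} with $\phi=\sgn(h_1)x_1+x_3$ now gives $|h_1|+h_3<h_2$, a
contradiction.

\medskip\noindent\emph{Case 3: $M(2)=23$ and $M(3)\neq23$.}
Up to symmetry this is the last case. By (\ref{eqn:single}),
\[
|h_2|<\nu,\qquad |h_2|+|h_{23}|<\max\{h_1+|h_{13}|,\,|h_{12}|\}.
\]
Suppose that $h_{13}=0$. Then $h_1=\nu$ exceeds both $|h_{12}|$ and
$|h_2|+|h_{23}|$. If 3 is local this contradicts (\ref{eqn:opp}$'$). Otherwise
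$h_3=0$, and it contradicts both (\ref{eqn:same}) and (\ref{eqn:opp}).

So $h_{13}\neq0$. Then $M(13)=13$ and $b^+=b^-$, so 3 is not local and
$M(3)=V$. If $h_{12}=0$, then (\ref{eqn:same}$'$) gives
$\nu=h_1\leq\max\{|h_2|,|h_{23}|\}<\nu$. Hence $M(12)=12$, and the collection
is $\cN_1$ or $\cN_2$.
\end{proof}

In particular, the collection displayed as an unresolved case in Section 6 of
\citet{evans:15} is smooth.

\section{Larger Tables} \label{sec:larger}

For $W\subseteq V$ and $S\subseteq V\setminus W$, let $\cP_{W,S}$ be the
complete collection on $W$ that assigns the effect $L$ to the margin
$M(L\cup S)\cap W$.

\begin{lem} \label{lem:restrict}
If the Jacobian of $\cP_{W,S}$ is singular somewhere, so is that of $\cP$.
\end{lem}

\begin{proof}
Let the non-constant function $g(x_W)$ lie in the kernel at $p_W$. Extend
$p_W$ by making the other variables independent and uniform, and take
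$\psi\neq0$ in the range of $\Pi_S$. Then $E_p[g\psi\mid X_M]$ equals
$\psi\,E_p[g\mid X_{M\cap W}]$ if $S\subseteq M$, and zero otherwise. So only
effects of the form $L\cup S$, $L\subseteq W$, contribute to $J(p)(g\psi)$ in
(\ref{eqn:jac}). Those with $L\neq\emptyset$ vanish by the choice of $g$. If
$S\neq\emptyset$, the remaining one can be made to vanish by adding a
constant to $g$.
\end{proof}

\begin{thm} \label{thm:tables}
Fix the sets $\cX_v$. All complete collections are smooth if and only if
$|V|\leq2$. If there are $n\geq3$ variables, all binary, then the proportion
of complete collections that are smooth is at most $(125/128)^{2^{n-3}}$.
\end{thm}

\begin{proof}
The case $|V|\leq2$ is contained in Theorem \ref{thm:margins} below. For the
converse, by Lemma \ref{lem:restrict} it is enough to show that $\cN_2$ has a
singular point on every three-way table. Split the levels of each variable
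into two non-empty classes, labelled $x_v=\pm1$, and let
$\mu_v=\av{x_v}\in(-1,1)$. Consider $p$ and $h$ that depend only on the
labels. For functions of the labels, $\Pi_L$ picks out the term in
$\prod_{v\in L}(x_v-\mu_v)$. Hence $J(p)h=0$ provided that
\[
h_{123}=0,\qquad h_3=-\mu_1h_{13}-\mu_2h_{23},
\]
and that the five forms on the left of (\ref{eqn:limits}) vanish. Here these
forms are computed from the distribution of the labels.

After substituting for $h_3$, the five forms have a unitriangular matrix when
$p$ is uniform. In the limit of Section \ref{sec:except}, their determinant is
\[
\det\frac12\begin{pmatrix}1&-2-\mu_1&-\mu_2\\-1&1&-1\\-1&-\mu_1&2-\mu_2
\end{pmatrix}=-\frac{1+\mu_1}{2}<0.
\]
It therefore vanishes at some positive distribution.

For the last claim, fix $W$ of size three and choose $\cP$ uniformly at
random. The $2^{n-3}$ collections $\cP_{W,S}$ are independent and uniform on
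512 possibilities, of which 12 are relabellings of $\cN_1$ or $\cN_2$. If
$\cP$ is smooth then none of these 12 occurs, and $500/512=125/128$.
\end{proof}

\section{Families of Margins} \label{sec:margins}

We now ask which families of margins make completeness sufficient. The
obstructions all come from one construction.

Let $V=\{0\}\cup U$ with $X_0$ binary, let $C\subset U$, and let $\LL$ be a
family of non-empty subsets of $U$. Assign the effect $0$ to the margin
$\{0\}\cup C$, the effects in $\LL$ to $U$, and all others to $V$. Write
$\Pi_\LL=\sum_{L\in\LL}\Pi_L$ and $m=E_p[X_0\mid X_U]$. The block of $J$
belonging to $0$ and $\LL$ sends $\tau x_0+g$ to
\[
\big(\tau+\av{x_0E_p[g\mid X_0,X_C]}\big)x_0+(g+\tau\Pi_\LL m),
\]
and therefore
\begin{equation}
\det J(p)=1-\av{x_0\,E_p[\Pi_\LL m\mid X_0,X_C]}. \label{eqn:rankone}
\end{equation}

\begin{exm} \label{exm:four}
Take four binary variables and the collection
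\[
\begin{array}{r|l}
M&L\\ \hline 0&0\\ 123&1,\,2,\,3\\ 0123&\text{all other effects.}
\end{array}
\]
Let $p\propto\exp\{\theta x_0(x_1+x_2+x_3)\}$ and $t=\tanh\theta$. Then
$E_p[X_i\mid X_0]=tx_0$ and
$\Pi_\LL m=\frac14(\tanh\theta+\tanh3\theta)(x_1+x_2+x_3)$, so
\[
\det J(p)=\frac{1-3t^4}{1+3t^2}.
\]
This changes sign at $t=3^{-1/4}$.
\end{exm}

\begin{rmk}
Example \ref{exm:four} has three margins, so it contradicts Lemma 4.5 and
Corollary 4.6 of \citet{evans:15}. The argument there bounds the length of
each column of a Jacobian by a number less than one, which does not make the
map a contraction.
\end{rmk}

\begin{lem} \label{lem:gain}
In the setting of (\ref{eqn:rankone}), let $\sigma$ be a $\pm1$-valued
function of $x_U$, and put $\phi=\Pi_\LL\sigma$. For each $x_C$ choose cells
$t_\pm(x_C)\in\cX_U$ extending $x_C$ with $\sigma(t_\pm(x_C))=\pm1$. If
\[
\Gamma=\tfrac12\av{\phi(t_+(x_C))-\phi(t_-(x_C))}>1,
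\]
then $\det J(p)<0$ for some $p$.
\end{lem}

\begin{proof}
Let $p\propto\epsilon^r$, where $r=0$ on the cells $(\pm1,t_\pm(x_C))$, $r=1$
on the other cells with $x_0=\sigma(x_U)$, and $r=2$ elsewhere. As
$\epsilon\to0$ we have $m\to\sigma$, and the distribution of $X_U$ given
$(x_0,x_C)$ concentrates on $t_{x_0}(x_C)$. So $\det J\to1-\Gamma$.
\end{proof}

\begin{exm} \label{exm:gain}
Lemma \ref{lem:gain} applies in each of the following cases.
\begin{itemize}
\item[(a)] Let $U=123$ be binary, $C=3$ and $\LL=\{1,2,12,23\}$. Put
  $\sigma=x_1$, except that $\sigma({+}{-}{+})=-1$. Then
  $\phi=\frac14(3x_1+x_2+x_1x_2+x_2x_3)$. Take $t_+(x_3)=(+,+,x_3)$,
  $t_-(+)=(-,-,+)$ and $t_-(-)=(-,+,-)$. This gives
  $\Gamma=\frac14(\frac32+1+1+1)=\frac98$.
\item[(b)] Let $U=12$ be a $2\times3$ table, $C=\emptyset$ and $\LL=\{1,2\}$.
  Let $\sigma$ have rows $(1,-1,1)$ and $(1,-1,-1)$. Its row means are
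  $\pm\frac13$ and its column means are $1,-1,0$. The cells $t_+=(1,1)$ and
  $t_-=(2,2)$ give $\Gamma=\frac43$.
\item[(c)] Let $U=12$, $C=2$ and $\LL=\{12\}$, with
  $x_1=(s,k)\in\{\pm1\}\times\{1,2,3\}$ and $x_2\in\{1,2,3\}$. Put $\sigma=s$
  if $k=x_2$, and $\sigma=-s$ otherwise. Then $\phi=\sigma+s/3$, and
  $t_\pm(x_2)=((\pm1,x_2),x_2)$ gives $\Gamma=\frac43$.
\end{itemize}
\end{exm}

\begin{thm} \label{thm:margins}
Let $\cM$ be a family of non-empty subsets of $V$ with $V\in\cM$. The
following are equivalent.
\begin{itemize}
\item[(i)] Every complete collection whose margins lie in $\cM$ is smooth, for
  every choice of the sets $\cX_v$.
\item[(ii)] Any two members of $\cM$ that are incomparable under inclusion are
  both singletons.
\end{itemize}
\end{thm}

\begin{proof}
Assume (ii), and that $|V|\geq2$. The members with more than one element form
a chain $M_1\subset\dots\subset M_k=V$, and the singletons lie in $M_1$. Take
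a null variation, and suppose that $h$ depends only on $x_{M_i}$. Then
$F_M=h$ whenever $M\supseteq M_i$, so $\Pi_Lh=0$ for each effect assigned to
such a margin. If $i>1$, it follows that $h$ depends only on $x_{M_{i-1}}$.
Descending from $i=k$ to $i=1$, we find that $h$ is a constant plus main
effects of variables $v$ with $M(v)=v$. For these variables $F_v=0$, and hence
$\delta_v=0$. Thus $\sum_x\delta(x)h(x)=0$, and $h=0$ by (V2).

Conversely, let $M,N\in\cM$ be incomparable with $|M|\geq2$. We can choose
three variables $W=012$ so that $M\cap W=12$, and $N\cap W$ is $0$ (if $M$ and
$N$ are disjoint) or $02$ (if not). Assign the effects within $W$ to $M$, $N$
and $V$ so that $\cP_{W,\emptyset}$ is the collection in Example
\ref{exm:gain}(b) or (c), and assign all other effects to $V$. Lemma
\ref{lem:restrict} shows that (i) fails.
\end{proof}

The sufficiency part combines the nested margins of \citet[Corollary
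3.6]{evans:15} with the standard uniqueness argument for mixed
parameterizations, on which \citet{br:02} also rely. The necessity part shows
that nothing more is available for general tables.

For binary variables a little more is true. The next result is the exact
replacement for the three-margin statement. Its proof retains the contraction
idea of \citet[Section 4]{evans:15}, with different norms.

\begin{thm} \label{thm:threemargins}
Let all variables be binary, and let $M,N\subseteq V$ be non-empty with
$|M|\geq|N|$. Every complete collection with margins among $M,N,V$ is smooth
if and only if one of the following holds:
\begin{itemize}
\item[(i)] $N\subseteq M$;
\item[(ii)] $|M\setminus N|=|N\setminus M|=1$;
\item[(iii)] $M\cap N=\emptyset$ and $|M|=2$.
\end{itemize}
\end{thm}

\begin{proof}
If none holds, then $N\setminus M\neq\emptyset$ and $|M\setminus N|\geq2$, and
either $|M\setminus N|\geq3$ or $M\cap N\neq\emptyset$. We can therefore embed
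Example \ref{exm:four} or Example \ref{exm:gain}(a), as in the previous proof.

Case (i) is covered by Theorem \ref{thm:margins}. In the other cases take a
null variation. Effects contained in neither $M$ nor $N$ vanish, so
$h=f+g+k$. Here $k$ depends on $x_{M\cap N}$, $f$ consists of the effects
contained in $M$ but not $N$, and $g$ of those contained in $N$ but not $M$.
By (V1), $F_M=f+k+\tilde g$, where $\tilde g(x_M)$ is a positively weighted
average of $g(x_{M\cap N},\cdot)$. Nullity gives $f=-\Pi\tilde g$, where $\Pi$
retains those effects of $f$ that are assigned to $M$. A symmetric relation
expresses $g$ in terms of $f$.

In case (ii), $g=x_jD(x_{M\cap N})$, where $N\setminus M=\{j\}$. Hence
$|\tilde g|\prec|D|$ pointwise, and $\av{f^2}\prec\av{g^2}$. The reverse
relation holds too, so $f=g=0$.

In case (iii) we use $\osc F=\max F-\min F$, for which
$\osc\tilde g\prec\osc g$. For a function $F$ of at most two binary variables,
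$\osc\Pi F\leq\osc F$. This is clear if $\Pi$ keeps every non-constant term.
Otherwise it follows from $2(|F[L]|+|F[K]|)\leq\osc F$ for distinct non-empty
$L,K$, which is seen by comparing two cells at which $(\chi_L,\chi_K)$ takes
opposite values. So $\osc f\prec\osc g$, and vice versa, and again $f=g=0$.

Finally $h=k=F_M=F_N$, so all effects of $h$ vanish.
\end{proof}

\section{Conditional Independence Models} \label{sec:ci}

In this section all variables are binary. The statement
$X_i\indep X_j\mid X_C$ holds if and only if $\lambda_L^{ijC}=0$ for all $L$
with $ij\subseteq L\subseteq ijC$ \citep[Lemma 1]{rudas:10}. A list of
statements has \emph{no repeated effects} if these families of sets $L$ are
pairwise disjoint, in which case its constraints can be embedded in a complete
collection. The failure of the conjecture does not by itself make any such
model singular, since the Jacobian might degenerate only outside the model.
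Nevertheless, singular models exist.

\begin{thm} \label{thm:ci}
On the ten variables $Y,X_0,X_1,\dots,X_4,A_1,\dots,A_4$, with the convention
$X_5=-X_1$, consider the statements
\begin{align*}
&Y\indep X_0\mid X_1,X_2,X_3,X_4,\\
&Y\indep X_{k+1}\mid X_k,A_k,\qquad Y\indep A_k\mid X_0
\qquad(k=1,\dots,4).
\end{align*}
They have no repeated effects, but the positive distributions satisfying them
do not form a $C^1$ submanifold of the simplex. In particular, the model is
not a curved exponential family.
\end{thm}

\begin{proof}
Each variable other than $Y$ is declared independent of $Y$ exactly once, and
no two variables appear in each other's conditioning sets. So no effect is
repeated.

Put $Z_k=X_kX_{k+1}$ and $S=\frac12(Z_1+Z_2+Z_3+Z_4)$. Since
$Z_1Z_2Z_3Z_4=-1$, we have $S=\pm1$; this is the combination familiar from the
inequality of \citet{chsh:69}. The model is preserved by the finite group $H$
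generated by two maps. The first, $T$, sends $x_k$ to $x_{k+1}$ for
$k=1,\dots,4$ and shifts the $a_k$ cyclically. The second, $R$, changes the
signs of $y,x_0,x_2,x_4$ and all $a_k$. Note that $T$ shifts the $Z_k$
cyclically, while $R$ changes their signs.

Let $p$ be $H$-invariant. The powers of $T$ act transitively on the eight
values of $(x_1,\dots,x_4)$ with a given value of $S$. So the first statement
is equivalent to $Y\indep X_0\mid S$. The map $T^4$ changes the signs of
$x_1,\dots,x_4$ only, so $X_k$ is independent of $(Y,Z_k,A_k)$. Thus the
second statement is equivalent to $Y\indep Z_k\mid A_k$.

By $R$-invariance, each triple of variables now involved has a distribution
that is unchanged when all three signs are reversed. For such a triple,
$B\indep B'\mid B''$ is equivalent to $E[BB']=E[BB'']E[B'B'']$. Define
\begin{align*}
t&=E[YX_0],&t'&=E[YS]=2E[YZ_1],&t''&=E[YA_1],\\
\rho&=E[X_0S],&\sigma&=E[Z_1A_1],&\tau&=E[A_1X_0].
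\end{align*}
The invariant members of the model are then exactly the solutions of
\[
t=\rho t',\qquad t'=2\sigma t'',\qquad t''=\tau t.
\]
Up to constant factors, the six moments are expectations of the invariant
functions $yx_0$, $ys$, $y\sum a_k$, $x_0s$, $\sum z_ka_k$ and $x_0\sum a_k$.
These are orthogonal to each other and to the constants, so the moments form
part of an affine coordinate system on the invariant distributions.
Eliminating $t'$ and $t''$ leaves the single equation
\begin{equation}
t\,(1-2\rho\sigma\tau)=0. \label{eqn:cross}
\end{equation}

We next find a positive distribution at which both factors vanish. Let
$Y,X_1,\dots,X_4$ be independent and uniform, let $X_0=S$, and let each $A_k$
independently equal $S$ or $Z_k$ with probability $\frac12$. This distribution
is invariant. Since $E[Z_kS]=\frac12$, it has $t=t'=t''=0$, $\rho=1$ and
$\sigma=\tau=\frac34$, so $2\rho\sigma\tau=\frac98$. Mix it with the uniform
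distribution, giving it weight $(8/9)^{1/3}$. The result $p^*$ is positive and
has $2\rho\sigma\tau=1$.

Near $p^*$, (\ref{eqn:cross}) describes two hypersurfaces that cross
transversally, which is not a manifold. But suppose the model were a $C^1$
submanifold near $p^*$. As $H$ acts orthogonally, the model would locally be
the graph of an $H$-equivariant map on its tangent space. Its invariant part
would be the graph over the fixed subspace, and hence a manifold.
\end{proof}

The particular model that \citet[Example 5.7]{evans:15} left open, on the
other hand, is regular.

\begin{prop}
The binary model defined by
\begin{gather*}
X_1\indep X_2\mid X_3,\qquad X_1\indep X_5\mid X_2,\qquad
X_1\indep X_3\mid X_4,\\
X_3\indep X_5\mid X_1,\qquad X_3\indep X_4\mid X_2,X_5
\end{gather*}
is a curved exponential family of dimension 19.
\end{prop}

\begin{proof}
The model is defined by the vanishing of 12 conditional covariances on a
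simplex of dimension 31. We show that their differentials are independent at
each point of the model. For the statement $X_i\indep X_j\mid X_C$, a linear
combination of the differentials is represented by a function
\[
\theta(x_C)\,(x_i-E[X_i\mid x_C])\,(x_j-E[X_j\mid x_C]).
\]
Suppose that five such functions, with multipliers $\theta_1,\dots,\theta_5$
in the order listed, have a constant sum. Each of the effects $123$, $125$,
$134$, $135$, $234$, $345$ and $2345$ lies in only one of the five margins, so
every $\theta_l$ is constant.

Let $r_{i|j}$ be the coefficient of $x_j$ in $E[X_i\mid x_j]$, and let $r$ be
that of $x_5$ in $E[X_4\mid x_2,x_5]$. All of these lie in $(-1,1)$. The
effects $12$, $15$, $35$, $34$, $13$ and $14$ give, respectively,
\begin{gather*}
\theta_1=r_{5|2}\theta_2,\qquad\theta_2=r_{3|1}\theta_4,\qquad
\theta_4=r\theta_5,\qquad\theta_5=r_{1|4}\theta_3,\\
\theta_3=r_{2|3}\theta_1+r_{5|1}\theta_4,\qquad r_{3|4}\theta_3=0.
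\end{gather*}
If $\theta_3\neq0$, then $X_3\indep X_4$. Together with
$X_1\indep X_3\mid X_4$ this implies $r_{3|1}=0$, so $\theta_1=0$ and
$\theta_3=r_{5|1}\,r\,r_{1|4}\theta_3$, which is impossible. Hence
$\theta_3=0$, and then all the $\theta_l$ vanish.
\end{proof}

\section{Discussion} \label{sec:discuss}

Since $\det J(p)$ is a rational function of $p$ that equals 1 at the uniform
distribution, any complete collection gives local coordinates away from a
proper algebraic subset of the simplex. Our results show that this subset
usually contains positive distributions, and that it can create singularities
in a conditional independence model. Counting effects is therefore not enough
to justify standard asymptotics outside the hierarchical case.

The counterexamples to the conjecture are as small as possible in two senses.
Theorem \ref{thm:three} uses the fewest variables and cells, and Example
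\ref{exm:four} uses the fewest margins. We have not characterized the
individual smooth collections on tables larger than $2\times2\times2$, where
Lemma \ref{lem:restrict} supplies necessary conditions only. Nor do we claim
that ten is the least number of variables for which Theorem \ref{thm:ci} has
an analogue.

\appendix

\section{Technical Proofs}

\subsection{Proof of Lemma \ref{lem:slices}}

We may reverse the coding of $x_2$ or $x_3$, or replace $(G,G')$ by
$(-G',-G)$. These operations generate all sign changes of $(u,v,w)$, so assume
that $u,v\geq0$ and $w>0$. Then
\[
G({+}{+})\geq G({-}{-})>\max\{G({+}{-}),\,G({-}{+})\},
\]
and the same holds for $G'$. By (V1), each of $G$ and $G'$ takes both signs.

Suppose that $G'({-}{-})\geq0$. Then
\[
2\alpha\leq G({-}{-})<G({-}{-})-\min G=2w-2\min\{u,v\}.
\]
This gives $\alpha<w$ and $\alpha+u+v<2w$, contrary to the hypothesis. So
$G'({-}{-})<0$, and $G'$ is positive only at ${+}{+}$. It follows that
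$G'_2(-)\leq G'({-}{-})<0<G'_2(+)$, and likewise for $G_3'$. Hence
\begin{equation}
a',\,b'>2\alpha-G({-}{-})>0,\qquad G({+}{+})>2\alpha. \label{eqn:lower}
\end{equation}
Therefore $a,b<0$, that is, $G_2(+)<0<G_2(-)$ and $G_3(+)<0<G_3(-)$. By (V1),
\[
G({+}{-})\leq G_2(+)<0,\qquad G({-}{+})\leq G_3(+)<0,\qquad
G({-}{-})\geq G_2(-)>0.
\]
Since $G'<G$, this proves (i).

For (ii), let $p$ and $\delta$ be the distribution and signed measure
belonging to $G$. By (V2), $\delta({+}{+})>0$, while $\delta({+}{-})$ and
$\delta({-}{+})$ are negative. Interchanging the variables if necessary,
assume that $|\delta({+}{-})|\leq|\delta({-}{+})|$. Then
\[
0<\delta_2(-)=-\delta({+}{+})-\delta({+}{-})<-\delta({-}{+}).
\]
Using (V2) twice, we obtain
\[
G_2(-)\leq\frac{\delta_2(-)}{p_2(-)}<\frac{-\delta({-}{+})}{p({-}{+})}
\leq-G({-}{+}).
\]
Consequently $-a<-G({-}{+})-G({+}{-})$. If $a+a'=0$, then (\ref{eqn:lower})
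gives
\[
2\alpha+G({+}{+})<G({+}{+})+G({-}{-})-G({+}{-})-G({-}{+})=4w.
\]
But $G({+}{+})>2\alpha$, and also $G({+}{+})=G({-}{-})+2(u+v)>2(u+v)$. Thus
$\alpha<w$ and $\alpha+u+v<2w$, again contrary to the hypothesis. \qed

\end{document}
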